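\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[A counterexample to the positivity conjecture]{A counterexample to the positivity conjecture for the vector bundle Monge--Amp\`ere equation}
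\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballal and Pingali conjectured that an MA-semipositive solution of the vector bundle Monge--Amp\`ere equation is automatically MA-positive. Using holomorphic chains, we disprove this in every rank $r\geq3$ and every dimension $n\geq2$. Our bundles are stable, positivity is lost along the continuity path that motivated the conjecture, and where it is lost the equation has no MA-positive solution at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $E$ be a holomorphic vector bundle of rank $r$ over a compact K\"ahler manifold $X$ of dimension $n$, and let $\Theta_h=\frac{i}{2\pi}F_h$ be the curvature of a Hermitian metric $h$. When $E$ is an ample line bundle, Yau's theorem \cite{Yau} allows one to prescribe the volume form $\Theta_h^n$. Pingali \cite{Pin} extended this problem to arbitrary rank by introducing the vector bundle Monge--Amp\`ere equation
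\begin{equation}\label{vbma}
\Theta_h^n=\eta\,\Id,
\end{equation}
where $\eta$ is a volume form. On surfaces a twisted form of \eqref{vbma} covers, after completing the square, the higher rank deformed Hermitian Yang--Mills (dHYM) equation of Collins and Yau \cite{CY} and the nonlinear $Z$-critical equations of Dervan, McCarthy and Sektnan \cite{DMS}; see \cite{KS}.

The role of the K\"ahler condition is played by \emph{MA-positivity}, called $Z$-positivity or the subsolution condition in \cite{KS,DMS}. It makes the linearized equation invertible, and it makes the underlying moment map problem K\"ahler. Suppose that $E$ is Mumford stable for an ample line bundle $L$, and let $\Omega\in c_1(L)$ be a K\"ahler form. Pingali showed that
\begin{equation}\label{path}
(\Theta_h+T\Omega\Id)^n=c_T\,\Omega^n\Id
\end{equation}
has an MA-positive solution for all large $T$. Here $c_T$ is a topological constant, and for integer $T$ this is \eqref{vbma} on $E\otimes L^T$. Ballal and Pingali proposed to solve \eqref{vbma} by decreasing $T$. This requires positivity to survive in limits, which led them to the following statement.

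\begin{conjecture}[The positivity conjecture {\cite[Section 1]{BP}}]\label{conj}
Every MA-semipositive solution of \eqref{vbma} is MA-positive.
\end{conjecture}

The conjecture holds if $r=1$ or $n=1$, and Ballal and Pingali proved it for $r=n=2$. For $r\geq3$ they found a counterexample to its linear algebra version at a single point. They left open whether such a curvature tensor can occur for a global solution, or whether analytic estimates exclude it. Chen and Ghosh \cite{CG} study the related question of ellipticity. Existence theorems for equivariant dHYM metrics were recently obtained by Collins and Zhang \cite{CZ} and by Li and Sun \cite{LS}.

We show that Conjecture \ref{conj} fails in every rank $r\geq3$, and that it fails on the path \eqref{path} itself. For a solution of \eqref{path}, positivity always refers to the twisted curvature $\Theta_h+T\Omega\Id$.

\begin{theorem}\label{main}
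Let $\Sigma$ be a compact Riemann surface, let $n\geq2$ and $r\geq3$, and put $X=\Sigma\times\PP^1\times\PP^{n-2}$. There exist an ample line bundle $L$, an $L$-stable bundle $E$ of rank $r$, a smooth family of K\"ahler forms $\Omega_\eps\in c_1(L)$ for $0<\eps\leq1$, and constants $0<\kappa_1<\kappa_2\leq T_0^3$ with the following properties. For $T\geq T_0$, equation \eqref{path} with $\Omega=\Omega_\eps$ has a Griffiths positive solution $h_{T,\eps}$, depending smoothly on $(T,\eps)$, and:
\begin{enumerate}[label=\roman*)]
\item $h_{T,\eps}$ is MA-positive if $T^3\eps\geq\kappa_2$, and is not MA-semipositive if $T^3\eps\leq\kappa_1$;
\item every MA-positive solution is a constant multiple of $h_{T,\eps}$;
\item for every small $\eps$ there is $T_*$, with $\kappa_1<T_*^3\eps<\kappa_2$, such that $h_{T,\eps}$ is MA-positive for $T>T_*$, while $h_{T_*,\eps}$ is MA-semipositive and not MA-positive;
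\item for every integer $T\geq T_0$ there is $\eps_*$ such that $h_{T,\eps_*}$ is MA-semipositive and not MA-positive. In particular Conjecture \ref{conj} is false for the stable bundle $E\otimes L^T$.
\end{enumerate}
\end{theorem}

By ii), the loss of positivity cannot be avoided by choosing a different path: where $h_{T,\eps}$ is not MA-positive, no solution is. This has a consequence for the conjecture of Keller and Scarpa \cite[Conjecture 1.3]{KS}. It predicts that an indecomposable bundle with a $Z$-positive metric has a $Z$-positive solution exactly when it is $Z$-stable.

\begin{corollary}\label{dhym}
Let $n=2$ and let $E$ be the stable bundle of Theorem \ref{main}. For every sufficiently large $\ell$, the bundle $E$ has a $Z$-positive metric for the dHYM equation of any K\"ahler form in $\ell c_1(L)$. It has a $Z$-positive dHYM metric for $\ell\Omega_1$. It has none for $\ell\Omega_\eps$ when $\eps\leq\kappa\ell^{-6}$, where $\kappa>0$ is a constant.
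\end{corollary}

Thus in each rank $r\geq3$ their conjecture fails at arbitrarily large volume. It cannot be repaired by any other notion of stability that depends only on the bundle and on cohomology classes.

Our method comes from Chatzimarkou's disproof of the flatness conjecture for Fock bundles \cite{Cha}. There one follows a family of diagonal solutions, expresses positivity as a bound on the norm of a bracket with a weighted shift matrix, and uses asymptotics to show that this norm reaches $1$ at a finite \emph{positivity wall}. Local invertibility then shows that existence or uniqueness fails.

We replace the cyclic Higgs bundles of \cite{Cha} by holomorphic chains $L_r\to\dots\to L_1$ on $\Sigma$, which define $\SU(2)$-equivariant bundles on $\Sigma\times\PP^1$ \cite{GP,AG}. The mixed part $B$ of the curvature is again a weighted shift, and MA-positivity means that a weighted norm of $Y\mapsto BY+YB$ is less than $1$. We compute this norm at a point where the last map of the chain has a simple zero and the others have double zeros. It exceeds $1$ when the K\"ahler form is small at that point. Finally, the linearization forces every MA-positive solution to be $\SU(2)$-invariant, and an a priori estimate shows that it is then unique. So in our setting it is existence that fails.

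\section{Preliminaries}
\subsection{Basic geometric notions}
Write $R=\Theta_h+T\Omega\Id$. For matrices we use $\{U,V\}=UV+VU$, the inner product $\langle U,V\rangle=\Tr UV^*$, and its norm $|U|$. The elementary matrices are $E_{jk}$.

\begin{definition}[\cite{Pin,BP}]
For an $\operatorname{End}E$-valued $(1,0)$-form $a$, put
\[
Q(a)=\sum_{k=0}^{n-1}\Tr\big(i\,a\wedge R^k\wedge a^*\wedge R^{n-1-k}\big).
\]
The metric is \emph{MA-positive} if $Q$ is positive definite at every point, and \emph{MA-semipositive} if $Q$ is positive semidefinite at every point. It is \emph{Griffiths positive} if $R(v,\bar v)$ is positive definite for every nonzero $v\in T^{1,0}X$.
\end{definition}

At a point of a surface, choose coordinates $z,w$ and a unitary frame, and write
\begin{equation}\label{abc}
R=\tfrac{i}{2\pi}\big(A\,dz\wedge d\bar z+C\,dw\wedge d\bar w+B\,dz\wedge d\bar w+B^*\,dw\wedge d\bar z\big).
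\end{equation}
We also write $\eta$ for the coefficient of the volume form. Then $R^2=\eta\Id$ reads
\begin{equation}\label{alg}
\{A,C\}-\{B,B^*\}=\eta\Id.
\end{equation}
For $a=U\,dz+Y\,dw$ we have, up to a positive factor,
\begin{equation}\label{Q}
Q(a)=\langle\{C,U\},U\rangle+\langle\{A,Y\},Y\rangle-2\operatorname{Re}\langle\{B,Y\},U\rangle.
\end{equation}

\begin{lemma}\label{griffiths}
If \eqref{alg} holds with $\eta>0$ and $C>0$, then $R$ is Griffiths positive.
\end{lemma}
\begin{proof}
In any coordinates \eqref{alg} gives $\{A,C\}>0$, so $A$ has no kernel. Hence $R(v,\bar v)$ is invertible for every $v\neq0$. Its signature is therefore independent of $v$.
\end{proof}

\subsection{Linearization and symmetry}
The integration by parts in the next proof is that of \cite[Lemma 2.3]{Pin}.

\begin{proposition}\label{symmetry}
Let a compact connected Lie group $G$ act holomorphically on $X$ and on a simple bundle $E$, preserving $\Omega$. Then every MA-positive solution of \eqref{path} is $G$-invariant.
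\end{proposition}
\begin{proof}
Let $h_s$ be a smooth family of solutions with $h_0=h$ MA-positive, and let $u=h^{-1}\partial_sh_s|_{s=0}$. This endomorphism is self-adjoint, and the derivative of $R$ is $\frac{i}{2\pi}\bar\partial\partial_hu$. Hence
\[
\sum_{k=0}^{n-1}R^k\wedge\bar\partial\partial_hu\wedge R^{n-1-k}=0.
\]
Multiply by $u$, take the trace and integrate by parts using $\bar\partial R=0$. This gives $\int_XQ(\partial_hu)=0$. So $u$ is parallel, and it is a constant scalar because $E$ is simple.

Each $g^*h$ with $g\in G$ is an MA-positive solution. The argument above shows that the derivative of $g\mapsto g^*h$ is everywhere a scalar multiple of $g^*h$. Thus $g^*h=e^{\chi(g)}h$ for a continuous homomorphism $\chi:G\to\R$. It vanishes because $G$ is compact.
\end{proof}

\subsection{From holomorphic chains to vector bundles}
We use the dimensional reduction of Garc\'ia-Prada \cite{GP} and \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{AG}. Its two-step case was applied to \eqref{vbma} in \cite{Pin,BP}.

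Fix $p\in\Sigma$ and an area form $\mu$ on $\Sigma$ of total area $1$. Integrals of functions on $\Sigma$ are taken against $\mu$, and $\Delta$ is defined by $\frac{i}{2\pi}\partial\bar\partial f=(\Delta f)\mu$. Put
\[
L_i=\cO(d_ip),\qquad d_r=0,\qquad d_i=2(r-i)-1\quad(1\leq i<r),
\]
and let $\phi_i:L_{i+1}\to L_i$ be the inclusion. Thus $\phi_{r-1}$ has a simple zero at $p$, the other $\phi_i$ have a double zero at $p$, and there are no other zeros.

Let $\sigma$ be the Fubini--Study form of area $1$ on $\PP^1$. Let $\zeta$ be an $\SU(2)$-invariant $(0,1)$-form with values in $\cO(-2)$, normalized by $\frac{i}{2\pi}\zeta^*\wedge\zeta=\sigma$. It is parallel. On $S=\Sigma\times\PP^1$ define
\[
E=\bigoplus_{i=1}^rL_i\boxtimes\cO(2i),\qquad \bar\partial_E=\bar\partial+\phi\otimes\zeta,\qquad\phi=\sum_{i=1}^{r-1}\phi_i.
\]
This operator is integrable and $\SU(2)$-invariant.

\begin{lemma}\label{simple}
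The bundle $E$ is simple.
\end{lemma}
\begin{proof}
Let $f$ be a holomorphic endomorphism. On each curve $\Sigma\times\{w\}$ the bundle is the holomorphic direct sum of the $L_i$, and $d_1>d_i$ for $i>1$. So $f$ preserves the line subbundle $E_1=L_1\boxtimes\cO(2)$, on which it acts by a constant $\lambda$.

Now let $z\neq p$. The bundle $\operatorname{Sym}^{r-1}\C^2\otimes\cO(r+1)$ on $\PP^1$, split invariantly along its osculating flag, has a $\bar\partial$-operator of the above form with nonzero constant coefficients. Since all $\phi_i(z)$ are nonzero, rescaling the summands identifies this bundle with $E|_{\{z\}\times\PP^1}$. Then $f-\lambda$ becomes a constant matrix, and $E_1$ becomes the family of lines spanned by the powers $v^{r-1}$, $v\in\C^2$. These lines span $\operatorname{Sym}^{r-1}\C^2$, so $f=\lambda$.
\end{proof}

Choose a smooth function $\rho_0\geq0$ on $\Sigma$ with $\rho_0(p)=0$ and $\int\rho_0=2$. For $0\leq\eps\leq1$ put
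\[
\rho=\rho_\eps=2\eps+(1-\eps)\rho_0,\qquad\Omega_\eps=\rho_\eps\,\mu+\sigma.
\]
Then $\min\rho_\eps=\rho_\eps(p)=2\eps$. For $\eps>0$ the form $\Omega_\eps$ is K\"ahler and lies in $c_1(L)$, where $L=\cO(2p)\boxtimes\cO(1)$. The constant in \eqref{path} is
\[
c_T=\frac1r\sum_{i=1}^r\Big(T+\frac{d_i}2\Big)(T+2i)=T^2+\gamma_1T+\gamma_0,\qquad\gamma_0,\gamma_1>0.
\]

The stabilizer of a point of $\PP^1$ acts on the summands of $E$ with distinct weights. So an invariant metric is diagonal, and it is determined by metrics $h_i=h_i^0e^{-u_i}$ on the $L_i$, where the $h_i^0$ are fixed. We normalize it by $\sum_i\int u_i=0$. Let $k_i\mu$ be the curvature of $h_i$, so that $k_i=k_i^0+\Delta u_i$ and $\int k_i=d_i$. Put
\[
x_i=|\phi_i|^2=|\phi_i|_0^2\,e^{u_{i+1}-u_i},\qquad y_i=x_i-x_{i-1},\qquad b_i\,\mu=\tfrac{i}{2\pi}\,\partial_h\phi_i\wedge(\partial_h\phi_i)^*,
\]
with $x_0=x_r=b_0=b_r=0$. The Bochner formula for $\phi_i$ is
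\begin{equation}\label{bochner}
\Delta x_i=b_i-x_i(k_i-k_{i+1}).
\end{equation}

The Chern connection is $D_0+\phi\otimes\zeta-(\phi\otimes\zeta)^*$, where $D_0$ is the direct sum connection. Its curvature is the sum of $\diag(k_i)\,\mu$, of $(\diag(2i)+[\phi,\phi^*])\,\sigma$, and of $\frac{i}{2\pi}\partial_h\phi\wedge\zeta$ together with its adjoint. Take product coordinates that are unitary for $\mu+\sigma$ at the given point. Then \eqref{abc} holds with diagonal $A$ and $C$ and a weighted shift $B$:
\begin{equation}\label{entries}
A_i=T\rho+k_i,\qquad C_i=T+2i+y_i,\qquad B=\sum_{i=1}^{r-1}\lambda_iE_{i,i+1},\quad|\lambda_i|^2=b_i.
\end{equation}
Equation \eqref{path} for an invariant metric is therefore the system
\begin{equation}\label{system}
2A_iC_i=\eta+b_{i-1}+b_i\quad(1\leq i\leq r),\qquad\eta=2c_T\rho.
\end{equation}

\section{Disproof of the positivity conjecture}
\subsection{A weighted anticommutator norm}
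Suppose that $A,C>0$, and let $J$ be the inverse of the operator $U\mapsto\{C,U\}$. Define
\[
\W(A,B,C)=\max_{Y\neq0}\frac{\langle J\{B,Y\},\{B,Y\}\rangle}{\langle\{A,Y\},Y\rangle}.
\]
As in \cite{BP}, we minimize \eqref{Q} over $U$. The result is the Schur complement
\[
P(Y)=\langle\{A,Y\},Y\rangle-\langle J\{B,Y\},\{B,Y\}\rangle.
\]
Hence $Q$ is positive definite exactly when $\W<1$, and positive semidefinite exactly when $\W\leq1$. The next result plays the role of the weighted commutator formula in \cite{Cha}.

\begin{theorem}\label{norm}
Suppose that $A,C>0$ and that \eqref{alg} holds with $\eta>0$.
\begin{enumerate}[label=\roman*)]
\item If $0<m\leq C\leq M$ and $\eta>4\big(\frac Mm-1\big)|B|^2$, then $\W<1$.
\item If $A$ and $C$ are diagonal and $B=\lambda E_{jk}$ with $j\neq k$, then $\W$ is the maximum of two numbers less than $1$ and of the numbers
\begin{equation}\label{third}
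\frac{|\lambda|^2}{(A_k+A_l)(C_j+C_l)},\qquad\frac{|\lambda|^2}{(A_j+A_l)(C_k+C_l)}\qquad(l\neq j,k).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
i) By \eqref{alg} we have $A=\frac\eta2C^{-1}+J\{B,B^*\}$. Therefore
\[
P(Y)=\frac\eta2\Tr\big(C^{-1}\{Y,Y^*\}\big)+\langle J\{B,B^*\},\{Y,Y^*\}\rangle-\langle J\{B,Y\},\{B,Y\}\rangle.
\]
The first term is at least $\eta|Y|^2/M$. Expanding the products gives the identity
\[
\langle\{B,B^*\},\{Y,Y^*\}\rangle-|\{B,Y\}|^2=|B^*Y-YB^*|^2.
\]
So the sum of the last two terms is nonnegative if $J$ is replaced by the scalar $\frac1{2M}$. The spectrum of $J$ lies in $[\frac1{2M},\frac1{2m}]$, so this replacement changes the sum by at most $(\frac1{2m}-\frac1{2M})\cdot8|B|^2|Y|^2$. We obtain
\[
P(Y)\geq\frac1M\Big(\eta-4\Big(\frac Mm-1\Big)|B|^2\Big)|Y|^2.
\]

ii) Let $Z=\{B,Y\}$. The quotient defining $\W$ is
\[
\sum_{s,t}\frac{|Z_{st}|^2}{C_s+C_t}\ \Big/\ \sum_{s,t}(A_s+A_t)|Y_{st}|^2.
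\]
The only entries of $Z$ that can be nonzero are
\[
Z_{jl}=\lambda Y_{kl},\qquad Z_{lk}=\lambda Y_{lj},\qquad Z_{jj}=Z_{kk}=\lambda Y_{kj},\qquad Z_{jk}=\lambda(Y_{jj}+Y_{kk}),
\]
where $l\neq j,k$. These relations involve disjoint sets of entries, so $\W$ is the largest of the corresponding ratios. The first two relations give \eqref{third}. The third gives the first number below, and the fourth gives the second by the Cauchy--Schwarz inequality:
\[
\frac{|\lambda|^2}{A_j+A_k}\Big(\frac1{2C_j}+\frac1{2C_k}\Big),\qquad\frac{|\lambda|^2}{C_j+C_k}\Big(\frac1{2A_j}+\frac1{2A_k}\Big).
\]
Both are less than $1$, since \eqref{alg} gives $2A_jC_j=2A_kC_k=\eta+|\lambda|^2$.
\end{proof}

The terms \eqref{third} need a third index, which is why the rank must be at least three. They already give individual counterexamples on every projective surface.

\begin{corollary}\label{euler}
Let $f:X\to\PP^r$, with $r\geq3$, be an immersion of a compact complex surface such that $f^*\cO(1)=N^2$. Then the Fubini--Study metric on $f^*T\PP^r\otimes N^{-1}$ solves \eqref{vbma}, and it is MA-semipositive but not MA-positive. Every projective surface has such an immersion for each $r\geq5$.
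\end{corollary}
\begin{proof}
The curvature is $R(v,\bar v)=\frac12|v|^2\Id+vv^*$ in Fubini--Study units. In an adapted frame, $A=\frac12\Id+E_{11}$, $C=\frac12\Id+E_{22}$ and $B=E_{12}$. So \eqref{alg} holds with $\eta=\frac12$. The numbers \eqref{third} are $1$ and $\frac14$, hence $\W=1$. For the last claim, embed $X$ by the square of a very ample line bundle and project generically to $\PP^5\subseteq\PP^r$.
\end{proof}

Corollary \ref{euler} does not show that the continuity method breaks down, and it does not exclude a second solution that is MA-positive. For both points we return to the bundle $E$ on $S$.

\subsection{The positivity wall}
Below, $K$ denotes a positive constant independent of $T$, $\eps$ and the solution. It may change from line to line. The threshold $T_0$ is enlarged finitely many times.

\subsubsection{Asymptotics at large twist}
Put $\tau=1/T$. Dividing \eqref{system} by $2T$ turns it into $G_i(\tau,\eps,u)=0$, where
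\begin{equation}\label{G}
G_i=k_i+\rho\,(2i+y_i-\gamma_1)+\tau\Big(k_i(2i+y_i)-\frac{b_{i-1}+b_i}2-\gamma_0\rho\Big).
\end{equation}
This expression makes sense at $\tau=0$ and at $\eps=0$. Put $f_i=k_i^0+\rho\,(2i-\gamma_1)$, so that $\int f_i=d_i+4i-2\gamma_1$. The sequence $d_i+4i$ is strictly increasing and has mean $2\gamma_1$. Hence
\begin{equation}\label{flux}
F_j:=\sum_{i\leq j}\int f_i<0\quad(1\leq j<r),\qquad F_r=0.
\end{equation}

\begin{proposition}\label{family}
There are $\tau_0>0$ and a smooth family $u(\tau,\eps)$ of smooth normalized solutions of $G=0$, defined on the compact set $[0,\tau_0]\times[0,1]$. For $\tau=0$ the normalized solution is unique.
\end{proposition}
\begin{proof}
For $\tau=0$ the equations form a vortex system, which we solve by the usual variational method for equations of Kazdan--Warner type \cite{KW}. They are the Euler--Lagrange equations of
\[
\mathcal E(u)=\int\Big(\frac12|\nabla u|^2+\rho\sum_jx_j-\sum_if_iu_i\Big),
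\]
where $\int|\nabla u|^2=-\sum_i\int u_i\Delta u_i$. Put $v_j=u_{j+1}-u_j$ and $\bar v_j=\int v_j$. Use the Poincar\'e inequality, summation by parts in $i$, and Jensen's inequality for the measure $\rho|\phi_j|_0^2\,\mu$. They give
\[
\mathcal E(u)\geq\frac12\|\nabla u\|_2^2-K\|\nabla u\|_2+\sum_{j=1}^{r-1}\Big(K^{-1}e^{\bar v_j-K\|\nabla u\|_2}+F_j\bar v_j\Big).
\]
By \eqref{flux}, $\mathcal E$ is coercive on normalized $u\in H^1$. It is weakly lower semicontinuous by Fatou's lemma, so it has a minimizer. The minimizer is smooth by Trudinger's inequality and elliptic regularity. The second variation is
\begin{equation}\label{hessian}
\int\Big(|\nabla\dot u|^2+\rho\sum_jx_j(\dot u_{j+1}-\dot u_j)^2\Big).
\end{equation}
It is positive on nonzero normalized $\dot u$, also for $\eps=0$, because $\rho\geq0$ and $\rho\not\equiv0$. This proves uniqueness at $\tau=0$.

By \eqref{bochner} and the definition of $c_T$, we have $\sum_i\int G_i=0$ for every $u$. So $G$ is a smooth map from normalized $C^{2,\alpha}$ functions to normalized $C^\alpha$ functions. At $\tau=0$ its derivative in $u$ is elliptic and self-adjoint, and it is invertible by \eqref{hessian}. The implicit function theorem and the compactness of $[0,1]$ give the family, and elliptic regularity makes it smooth.
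\end{proof}

For $T\geq T_0$, let $h_{T,\eps}$ be the metric given by $u(1/T,\eps)$. Compactness of the parameter set gives $|C_i-T|\leq K$ and $b_i\leq K$. Since $\phi_{r-1}$ has a simple zero at $p$, the value $b_{r-1}(p)$ is a fixed positive multiple of $e^{v_{r-1}(p)}$. So there is $\beta>0$, independent of $T$ and $\eps$, with
\begin{equation}\label{beta}
b_{r-1}(p)\geq\beta.
\end{equation}
We may assume that $C_i>0$. For $\eps>0$ the metric $h_{T,\eps}$ is then Griffiths positive, by Lemma \ref{griffiths}.

\begin{corollary}\label{stable}
The bundle $E$ is Mumford stable with respect to $L$.
\end{corollary}
\begin{proof}
The equation $G(0,1,u)=0$ says that $\Theta_h\wedge\Omega_1=\frac{\gamma_1}2\Omega_1^2\Id$. So $E$ has a Hermitian--Einstein metric and is polystable \cite{Kob}. It is simple by Lemma \ref{simple}, hence stable.
\end{proof}

\subsubsection{A priori estimates}
\begin{proposition}\label{unique}
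If $T\geq T_0$ and $0<\eps\leq1$, then $u(1/T,\eps)$ is the only normalized solution of \eqref{system} with all $C_i>0$.
\end{proposition}
\begin{proof}
Let $u$ be such a solution, and put $s=\sum_ix_i$ and $b=\sum_ib_i$. We take $T$ so large that $T^2\leq c_T\leq2T^2$ and $\sum_i(T+2i)\leq2rT$. Since $\sum_iy_i=0$, we then have $C_i\leq2rT$.

\emph{Step 1: the functions $x_i$ are bounded.} Summing \eqref{bochner} gives $\Delta s=b-\sum_iA_iy_i$. Substitute $A_i$ from \eqref{system} and use $\sum_iy_i=0$ again:
\[
\Delta s=\sum_i\frac{T+2i}{2C_i}\,(b_{i-1}+b_i)+c_T\rho\sum_i\frac{y_i(y_i+2i)}{TC_i}.
\]
The first sum is at least $b/2r$. A term of the second sum is negative only if $-2i<y_i<0$. In that case $C_i\geq T$, and the term is at least $-r^2/T^2$. Every other term is at least $y_i(y_i+2i)/(2rT^2)$. Since $s^2\leq K\sum_iy_i^2$, it follows that
\[
\Delta s\geq\frac b{2r}+\rho\,(K^{-1}s^2-K).
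\]
As $\rho>0$, evaluating at a maximum of $s$ gives $s\leq K$. Consequently
\begin{equation}\label{step1}
|C_i-T|\leq K,\qquad\Delta s\geq\frac b{2r}-K,\qquad\int b\leq K.
\end{equation}
Now write \eqref{system} as
\begin{equation}\label{solved}
k_i^0+\Delta u_i=\rho\Big(\frac{c_T}{C_i}-T\Big)+\frac{b_{i-1}+b_i}{2C_i}.
\end{equation}
Together with \eqref{step1}, this shows that
\begin{equation}\label{lap}
|\Delta u_i|\leq K+\frac KT\,b.
\end{equation}

\emph{Step 2: the functions $v_j=u_{j+1}-u_j$ are bounded.} For large $T$, \eqref{step1} and \eqref{lap} give $\Delta(s\pm v_j)\geq-K$. By Green's formula, a function with Laplacian at least $-K$ exceeds its mean by at most a constant. As $s$ is bounded, we get $|v_j-\bar v_j|\leq K$.

Integrating the inequality $v_j+\log|\phi_j|_0^2=\log x_j\leq K$ gives $\bar v_j\leq K$. For the lower bound, integrate $G_1+\dots+G_j=0$. By \eqref{step1} and \eqref{lap}, the coefficient of $\tau$ in \eqref{G} is bounded in $L^1$. So
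\[
\int\rho\,x_j=-F_j+O(1/T).
\]
By \eqref{flux}, the right side is bounded below by a positive constant for large $T$. Hence $\max v_j\geq-K$, and therefore $|v_j|\leq K$.

\emph{Step 3: higher derivatives.} Step 2 gives $\sqrt b\leq K(1+|\nabla u|)$. By H\"older's inequality and \eqref{step1},
\[
\|b\|_{4/3}\leq\|\sqrt b\|_2\,\|\sqrt b\|_4\leq K(1+\|\nabla u\|_4).
\]
The $L^{4/3}$ elliptic estimate and the Sobolev embedding on $\Sigma$ then give
\[
\|\nabla u\|_4\leq K\|\Delta u\|_{4/3}\leq K+\frac KT\|\nabla u\|_4.
\]
So $\|\nabla u\|_4\leq K$ for large $T$. The normalization and Step 2 bound the mean of each $u_i$. The right side of \eqref{solved} is now bounded in $L^2$, so $u$ is bounded in $W^{2,2}$. It is then bounded in every $W^{2,q}$ with $q<\infty$, and by Schauder theory in $C^3$.

\emph{Step 4: conclusion.} If the proposition were false, there would be $T_m\to\infty$, $\eps_m\to\eps\in[0,1]$ and solutions $u^{(m)}\neq u(1/T_m,\eps_m)$ as above. By Step 3, a subsequence converges in $C^{2,\alpha}$ to a solution of $G(0,\eps,\cdot)=0$. This limit is $u(0,\eps)$ by Proposition \ref{family}. That contradicts the local uniqueness in the implicit function theorem.
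\end{proof}

\subsubsection{The wall function}
For $\eps>0$, let $\W_{T,\eps}$ be the function $\W(A,B,C)$ on $S$ formed from the matrices \eqref{entries} of $h_{T,\eps}$. Put
\[
\Lambda(T,\eps)=\max_S\W_{T,\eps}.
\]
The function $\Lambda$ is continuous. The metric $h_{T,\eps}$ is MA-positive exactly when $\Lambda<1$, and MA-semipositive exactly when $\Lambda\leq1$.

\begin{proposition}\label{wall}
There are $0<\kappa_1<\kappa_2$ such that, for $T\geq T_0$ and $0<\eps\leq1$,
\[
\Lambda(T,\eps)<1\ \text{ if }\ T^3\eps\geq\kappa_2,\qquad\Lambda(T,\eps)>1\ \text{ if }\ T^3\eps\leq\kappa_1.
\]
\end{proposition}
\begin{proof}
We have $|C_i-T|\leq K$ and $|B|^2\leq K$. So the quantity $4(\frac Mm-1)|B|^2$ in Theorem \ref{norm} i) is at most $K/T$. On the other hand, $\eta=2c_T\rho\geq4T^2\eps$. This proves the first assertion.

For the second, work at a point of $\{p\}\times\PP^1$. There all $x_i$ vanish, and $b_i=0$ for $i\leq r-2$. Thus $B=\lambda E_{r-1,r}$ with $|\lambda|^2\geq\beta$, by \eqref{beta}. Put $t=T+2r$. Then \eqref{entries} and \eqref{system} give
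\[
C_r=t,\quad C_{r-1}=t-2,\quad C_{r-2}=t-4,\qquad A_r=\frac{\eta+|\lambda|^2}{2t},\quad A_{r-2}=\frac{\eta}{2(t-4)}.
\]
Take $(j,k,l)=(r-1,r,r-2)$ in \eqref{third}. The first denominator is
\[
(A_r+A_{r-2})(C_{r-1}+C_{r-2})=(t-3)\Big(\frac{\eta+|\lambda|^2}t+\frac\eta{t-4}\Big)<|\lambda|^2-\frac{3|\lambda|^2}t+3\eta.
\]
So $\W>1$ as soon as $t\eta\leq|\lambda|^2$. At $p$ we have $\eta=4c_T\eps$, hence $t\eta\leq16T^3\eps$ for $T\geq T_0$. We may therefore take $\kappa_1=\beta/16$.
\end{proof}

\subsubsection{The disproof}
\begin{proof}[Proof of Theorem \ref{main} for $n=2$]
The bundle is stable by Corollary \ref{stable}, and the solutions come from Proposition \ref{family}. Enlarge $T_0$ so that $T_0^3\geq\kappa_2$. Part i) is Proposition \ref{wall}.

Let $h$ be any MA-positive solution. By Lemma \ref{simple} and Proposition \ref{symmetry} it is $\SU(2)$-invariant, so it solves \eqref{system}. Taking $U=E_{ii}$ and $Y=0$ in \eqref{Q} gives $C_i>0$. By Proposition \ref{unique}, $h$ is a constant multiple of $h_{T,\eps}$. This proves ii).

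If $T_0^3\eps\leq\kappa_1$, define the \emph{positivity wall} by
\[
T_*=\sup\{T\geq T_0:\Lambda(T,\eps)\geq1\}.
\]
Proposition \ref{wall} and continuity give $\kappa_1<T_*^3\eps<\kappa_2$ and $\Lambda(T_*,\eps)=1$. Also $\Lambda(T,\eps)<1$ for $T>T_*$. This proves iii).

Finally, fix an integer $T\geq T_0$. Then $\Lambda(T,1)<1$, while $\Lambda(T,\eps)>1$ for small $\eps$. So $\Lambda(T,\eps_*)=1$ for some $\eps_*$. Tensor $h_{T,\eps_*}$ with a metric on $L^T$ of curvature $T\Omega_{\eps_*}$. The result solves \eqref{vbma} on $E\otimes L^T$, and it is MA-semipositive but not MA-positive. This proves iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\geq3$]
Let $\omega'$ be the Fubini--Study form of $\PP^{n-2}$. Pull $E$ back to $X=S\times\PP^{n-2}$, and use the polarization $L\boxtimes\cO(1)$ with the forms $\Omega_\eps+\omega'$. The pullback is simple and Hermitian--Einstein, hence stable.

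A pulled-back metric has twisted curvature $R+T\omega'\Id$, and
\[
(R+T\omega'\Id)^n=\binom n2R^2\wedge(T\omega')^{n-2}.
\]
So it solves \eqref{path} on $X$ exactly when it does so on $S$. Griffiths positivity is also preserved.

By type, $Q$ has no cross terms between $(1,0)$-forms along $S$ and along $\PP^{n-2}$. On forms along $S$ it is a positive multiple of the form $Q$ of the surface. On a form $\sum_mU_m\,d\xi_m$ along $\PP^{n-2}$, with $\xi_m$ unitary coordinates at the point, it is a positive multiple of
\[
\sum_m\big(2\eta|U_m|^2+\Tr(U_mR\wedge U_m^*R)\big),
\]
where forms of top degree on $S$ are identified with their coefficients. For $h_{T,\eps}$ and any matrix $U$, \eqref{entries} gives
\begin{align*}
\Tr(UR\wedge U^*R)&=\sum_{i,j}(A_iC_j+A_jC_i)|U_{ij}|^2-2\operatorname{Re}\langle UB,BU\rangle\\
&\geq\sum_{i,j}\Big(A_iC_j+A_jC_i-\sqrt{b_ib_j}-\sqrt{b_{i-1}b_{j-1}}\Big)|U_{ij}|^2.
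\end{align*}
Each coefficient is nonnegative, because by \eqref{system}
\[
\sqrt{b_ib_j}+\sqrt{b_{i-1}b_{j-1}}\leq\sqrt{(b_{i-1}+b_i)(b_{j-1}+b_j)}\leq2\sqrt{A_iC_iA_jC_j}\leq A_iC_j+A_jC_i.
\]
Thus the pullback of $h_{T,\eps}$ is MA-positive, or MA-semipositive, exactly when $h_{T,\eps}$ is. This gives i), iii) and iv).

By Proposition \ref{symmetry}, an MA-positive solution on $X$ is invariant under $\SU(n-1)$, which acts transitively on $\PP^{n-2}$. It is therefore pulled back from an MA-positive solution on $S$, and ii) follows from the case $n=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dhym}]
The dHYM equation for a K\"ahler form $\omega$ is
\[
\operatorname{Im}\big(e^{-i\theta}(\omega\Id+i\Theta_h)^2\big)=0,
\]
where $\theta$ is the argument of $\int_S\Tr(\omega\Id+i\Theta_h)^2$. Since $E$ has positive degree, $0<\theta<\pi$. The equation is then equivalent to
\[
(\Theta_h+\cot\theta\,\omega\Id)^2=(1+\cot^2\theta)\,\omega^2\Id,
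\]
and $Z$-positivity is MA-positivity of $\Theta_h+\cot\theta\,\omega\Id$ \cite[Section 2]{KS}.

Put $\omega=\ell\Omega_\eps$ and $T=\ell\cot\theta$. Integrating the trace shows that $c_T=T^2+\ell^2$, that is, $T=(\ell^2-\gamma_0)/\gamma_1$. So the dHYM equation is \eqref{path}, and $T\geq T_0$ for large $\ell$. By Theorem \ref{main}, it has a $Z$-positive solution for $\eps=1$, and none for $\eps\leq\kappa_1\gamma_1^3\ell^{-6}$.

Finally, let $\Omega\in c_1(L)$ be any K\"ahler form. By the $\partial\bar\partial$-lemma, some conformal rescaling $h$ of $h_{T,1}$ satisfies $\Theta_h+T\Omega\Id=\Theta_{h_{T,1}}+T\Omega_1\Id$. This metric is $Z$-positive for $\ell\Omega$.
\end{proof}

\begin{remark}
The solutions $h_{T,\eps}$ remain smooth and Griffiths positive beyond the wall. We therefore make no claim about existence conjectures that impose no positivity on the solution, such as \cite[Conjecture 1.6]{DMS}. In rank two the terms \eqref{third} are absent and our construction has no wall, in agreement with the theorem of \cite{BP} for $r=n=2$. We do not decide the case $r=2$, $n\geq3$ of Conjecture \ref{conj}.
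\end{remark}

\end{document}
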